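\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\trace}{trace}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\vH}{H^{\curlyvee}}
\newcommand{\tV}{\widetilde V}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}

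\begin{document}

\title[Growth of the vanishing homology]{Growth of the vanishing homology of projective hypersurfaces with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The top vanishing Betti number of a projective hypersurface is known to be at most the sum $M$ of its transversal Milnor numbers. For threefolds singular along curves, and whenever the singular locus has codimension $c=3$ in the ambient space, we lower this bound to $M^{2/3}+M^{1/3}$, which is asymptotically sharp. In every codimension $c\ge3$ we prove the asymptotically sharp bound $M^{1-1/c}+O(M^{1-2/c})$ for the transcendental part. We determine the optimal order of growth of the whole Betti number for all $c\neq5$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

Let $V=\{f=0\}\subset\bP^{n+1}$ be a reduced complex hypersurface of degree $d$, and let $s=\dim\Sing V$. By the theorems of Lefschetz and Kato, $V$ has the homology of $\bP^n$ outside the degrees $n,\dots,n+s+1$, see \cite[Ch.~5]{Di}. Inside this range the homology depends on the singularities and on their position. For isolated singularities we refer to Dimca \cite{Di} and to the recent work of Jung and Saito \cite{JS}. In this paper $s\ge1$.

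Siersma and Tib\u ar \cite{ST} measure the effect of the singularities by the following groups.

\begin{definition}
Let $V_\e=\{f+\e f'=0\}$, where $f'$ is a general form of degree $d$, and let $\bV_\Delta$ be the total space of this family over a small disk $\Delta\ni0$. The \emph{vanishing homology} of $V$ is
\[ \vH_*(V):=H_*(\bV_\Delta,V_\e;\bZ),\qquad \e\in\Delta\m\{0\}. \]
\end{definition}

Let $\Sigma_1,\dots,\Sigma_\rho$ be the $s$-dimensional irreducible components of $\Sing V$, and let
\[ c:=n+1-s \]
be their codimension in $\bP^{n+1}$. Thus $c=n$ when $s=1$. The generic transversal singularity of $V$ along $\Sigma_i$ is an isolated singularity in $c$ variables. We denote by $m_i$ its multiplicity, by $\mu_i$ its Milnor number, and by $\mu_i'$ the Milnor number of its general hyperplane section.

The vanishing homology is concentrated in degrees $n+1,\dots,n+s+1$. The top group is free, and its rank satisfies
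\begin{equation}\label{eq:old}
 b(V):=\rank\vH_{n+s+1}(V)\ \le\ M(V):=\sum_{i=1}^\rho\mu_i .
\end{equation}
For $s=1$ these statements are \cite[Theorems 4.1 and 6.1]{ST}. Maxim, P\u aunescu and Tib\u ar extended them to all $s$ in \cite[Corollary 1.3 and \S3.1]{MPT}. The point of \eqref{eq:old} is that neither $d$ nor the degrees of the $\Sigma_i$ occur in it. Both papers refine \eqref{eq:old} when the vertical monodromies along the $\Sigma_i$ are known. For a class of threefolds with transversal $ADE$ singularities, Hulek and Kloosterman \cite{HK} show that the relevant group $H^5(V;\bQ)$ is zero. As far as we know, \eqref{eq:old} is the best general bound in terms of $M(V)$ in the literature.

\smallskip

We ask how large $b(V)$ can really be. The first case where this is not a count of irreducible components is $c=3$, which includes the threefolds in $\bP^4$ with 1-dimensional singular locus. Here $b(V)=b_{2n-1}(V)$ is twice the irregularity of a resolution. With no hypothesis on the singularities, Corollary \ref{c:M} gives
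\[ b(V)^2\le\sum_{i=1}^\rho m_i(\mu_i+\mu_i'),\qquad\text{and hence}\qquad b(V)\le M^{2/3}+M^{1/3}, \]
where $M=M(V)$. Cones over smooth plane curves have $b(V)=M^{2/3}-M^{1/3}$. For bounded transversal types the first inequality reads $b(V)=O(\sqrt\rho)$.

This is a case of our main result, Theorem \ref{t:main}, which holds for every $c\ge3$. The top vanishing homology carries a pure Hodge structure of weight $c-2$. Let $b_\tr(V)$ be the rank of its transcendental part (\S\ref{ss:tr}); it equals $b(V)$ if $c=3$. We prove that
\[ b_\tr(V)\le\Big(\sum_{i=1}^\rho m_i^{\frac1{c-2}}(\mu_i+\mu_i')\Big)^{\frac{c-2}{c-1}}\le M^{1-1/c}+O(M^{1-2/c}). \]
The exponent $1-1/c$ and the leading constant are both optimal. For the whole group, Proposition \ref{p:additive} gives $b(V)\le\sum_i\mu_i^{1-1/c}$ for all $c$, and $b(V)<M/3$ for odd $c$. These two bounds are much easier, since they only combine \cite{MPT} with classical local results.

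\smallskip

One is led to expect $b(V)=O(M^{1-1/c})$ in general. We show in \S\ref{s:examples} that this is false for $c=4$ and for all $c\ge6$. The outcome is Theorem \ref{t:growth}, by which the largest value of $b(V)$ subject to $M(V)\le M$ is as follows:
\[
\begin{array}{l|l}
 c=2 & \lfloor(\sqrt{8M+1}-1)/2\rfloor\\[2pt]
 c=3 & M^{2/3}+O(M^{1/3})\\[2pt]
 c\ge4\text{ even} & M-1\text{ or }M\\[2pt]
 c\ge7\text{ odd} & \text{between }(1-2^{5-c})M/3-O(1)\text{ and }M/3 .
\end{array}
\]
The first line is elementary. For $c=5$ we do not know the order of growth of the whole group; it lies between $M^{4/5}$ and $M$.

\smallskip

A sublinear bound cannot come from estimating each $\Sigma_i$ in isolation. Our proof compares a cohomology class on the $d$ sheets of a generic projection $V\to\bP^n$. This splits $d$ times the polarization into a sum of semi-positive forms, one for each $\Sigma_i$ (Proposition \ref{p:bezout}). We bound their eigenvalues by the polar quotients of the transversal singularities, and then take traces. The local input is due to Teissier \cite{Te1}, \cite{Te2}, \cite{Te3} and A'Campo \cite{AC}.

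\section{Vanishing homology in the top degree}\label{s:top}

Put $w:=c-2=n-s-1$. The letter $\xi$ denotes the hyperplane class and its pull-backs. We set $\xi^{w/2}=0$ if $w$ is odd.

The space $\bV_\Delta$ retracts to $V$, and $H_k(V_\e)\to H_k(\bP^{n+1})$ is injective for $k\ne n$. Since $s\ge1$, the sequence of the pair gives, as in \cite[\S1]{MPT},
\begin{equation}\label{eq:ses}
 0\to H_{n+s+1}(V_\e)\to H_{n+s+1}(V)\to\vH_{n+s+1}(V)\to0 .
\end{equation}
Over $\bQ$, the image of the first group is spanned by $\xi^{w/2}\cap[V]$. As $n+s>2s$, removing $\Sing V$ does not change the Borel--Moore homology in degree $n+s+1$. Poincar\'e duality on the smooth part $V_\reg$ therefore yields
\begin{equation}\label{eq:reg}
 \vH_{n+s+1}(V)\otimes\bQ\simeq H^w(V_\reg;\bQ)/\bQ\,\xi^{w/2}.
\end{equation}

\subsection{The transcendental part}\label{ss:tr}
Assume $c\ge3$, so that $w\ge1$ and $V$ is irreducible. Fix a projective resolution $\pi:\tV\to V$ which is an isomorphism over $V_\reg$, and on which the ideal of each $\Sigma_i$ becomes the ideal of a divisor $E_i$.

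A general linear section $X$ of $V$ of dimension $w$ is smooth and lies in $V_\reg$. By the Lefschetz theorem for smooth quasi-projective varieties \cite{GM},
\begin{equation}\label{eq:lef}
 H^w(V_\reg;\bQ)\to H^w(X;\bQ)\quad\text{is injective.}
\end{equation}
By \cite[3.2.18]{De}, $H^w(\tV;\bQ)$ has the same image in $H^w(X;\bQ)$. So it surjects onto $H^w(V_\reg;\bQ)$, and \eqref{eq:reg} is a polarizable Hodge structure of weight $w$.

The \emph{transcendental part} of such a Hodge structure is the smallest rational Hodge substructure whose complexification contains the $(w,0)$-component. We define $b_\tr(V)$ as the dimension of the transcendental part of \eqref{eq:reg}. If $w=1$ then $b_\tr(V)=b(V)$.

For a smooth projective variety $Y$, let $T(Y)\subset H^w(Y;\bC)$ be the complexified transcendental part of $H^w(Y;\bQ)$. The following properties are standard.

\begin{lemma}\label{l:T}
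\begin{enumerate}
\item[(a)] Pull-back by a morphism $Y'\to Y$ maps $T(Y)$ to $T(Y')$.
\item[(b)] A morphism of rational Hodge structures which vanishes on $H^{w,0}(Y)$ vanishes on $T(Y)$. In particular, if $\dim Y=w$ then $T(Y)$ consists of primitive classes.
\item[(c)] $T(Y)$ injects into $H^w(Y^\circ;\bC)$ for any dense Zariski open $Y^\circ\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Preimages and kernels are Hodge substructures, which proves (a) and (b). The kernel in (c) is a Hodge substructure of $T(Y)$. It has no $(w,0)$-component, since holomorphic forms on $Y$ inject into the cohomology of $Y^\circ$ by \cite[3.2.13]{De}. A complementary substructure in $T(Y)$ then contains $H^{w,0}(Y)$, so it is all of $T(Y)$.
\end{proof}

We write $T:=T(\tV)$. The surjection from $H^w(\tV;\bQ)$ to \eqref{eq:reg} is bijective on the $(w,0)$-components. By the argument just given it is bijective on the transcendental parts. Hence
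\[ b_\tr(V)=\dim T . \]

\begin{example}\label{ex:cone}
Let $V$ be the cone, with vertex $\bP^s$, over a smooth hypersurface $X\subset\bP^{c-1}$ of degree $d\ge2$. Then $V_\reg$ is a vector bundle over $X$, so \eqref{eq:reg} is the primitive cohomology of $X$, and
\[ M(V)=(d-1)^c,\qquad b(V)=\frac{(d-1)^c+(-1)^c(d-1)}{d}. \]
If $d\ge c\ge3$ and $X$ is very general, then $b_\tr(V)=b(V)$ by the usual Noether--Lefschetz argument. Indeed, the rational primitive classes orthogonal to $H^{w,0}(X)\neq0$ then form a proper monodromy invariant subspace, and the monodromy representation is irreducible \cite[Ch.~3]{Vo}.

In the same way, replacing any $V$ by the cone over it raises $s$ by one and preserves $c$, the transversal types, $b$ and $b_\tr$.
\end{example}

\section{Local theory of the transversal singularities}\label{s:local}

Let $g:(\bC^c,0)\to(\bC,0)$, $c\ge2$, have an isolated singularity of multiplicity $m\ge2$ and Milnor number $\mu$. Let $\ell$ be a linear form such that $g|_{\ell=0}$ has the generic sectional Milnor number $\mu'$.

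By \cite{Te2}, the Milnor numbers $1,m-1,\dots,\mu',\mu$ of the general linear sections of dimensions $0,1,\dots,c-1,c$ form a log-convex sequence. Consequently
\begin{equation}\label{eq:mink}
 m-1\le\mu^{1/c},\qquad \mu'\le\mu^{1-1/c}.
\end{equation}

\subsection{Polar quotients}\label{ss:polar}
The polar curve $P$ is defined by the $c-1$ partial derivatives of $g$ along $\ker\ell$. Its intersection numbers at $0$ are, by \cite[Ch.~II]{Te1},
\[ P\cdot\{\ell=0\}=\mu',\qquad P\cdot\{g=0\}=\mu+\mu' . \]
To a branch $\gamma$ of $P$ we attach the quotient $(\gamma\cdot\{g=0\})/(\gamma\cdot\{\ell=0\})$. We repeat it $n_\gamma\,(\gamma\cdot\{\ell=0\})$ times, where $n_\gamma$ is the multiplicity of $\gamma$ in the cycle $P$. This gives the \emph{polar quotients}, cf.~\cite{Te3}:
\begin{equation}\label{eq:theta}
 \theta_1\ge\dots\ge\theta_{\mu'}>0,\qquad \theta_1+\dots+\theta_{\mu'}=\mu+\mu' .
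\end{equation}
Let $\theta>0$ be different from all $\theta_a$, and put $\mu'(\theta):=\#\{a\mid\theta_a>\theta\}$. In a small closed ball $\bB$ around $0$ consider
\[ F_t:=\bB\cap\{\ell=t,\ g=0\}\ \subset\ \Omega_t:=\bB\cap\{\ell=t,\ |g|\le|t|^\theta\}. \]

\begin{lemma}\label{l:omega}
For all small enough $t\ne0$, the image of $H^{c-2}(\Omega_t;\bC)$ in $H^{c-2}(F_t;\bC)$ has codimension at most $\mu'(\theta)$.
\end{lemma}

\begin{proof}
The critical points of $g$ on $\bB\cap\{\ell=t\}$ are the points of $P\cap\{\ell=t\}$. Counted with their Milnor numbers there are $\mu'$ of them, and their critical values have the exact orders $|t|^{\theta_1},\dots,|t|^{\theta_{\mu'}}$. So $\mu'(\theta)$ of them lie in $\Omega_t$, and these are neither on its boundary nor on $F_t$.

The map $g$ from $\Omega_t$ to the disk of radius $|t|^\theta$ is proper. Its restriction to $\Omega_t\cap\partial\bB$ is a submersion, since $\{\ell=g=0\}$ is transversal to $\partial\bB$. Hence, up to homotopy, $\Omega_t$ is obtained from $F_t$ by attaching $\mu'(\theta)$ cells of dimension $c-1$.
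\end{proof}

\subsection{The eigenvalue 1}
Let $h$ be the Milnor monodromy of $g$ on the reduced rational cohomology of the Milnor fibre, and let $\kappa:=\dim\ker(h-I)$.

\begin{lemma}\label{l:kappa}
One has $\kappa\le\mu'$. Moreover $3\kappa\le\mu+2$, and $3\kappa<\mu$ if $c$ is odd.
\end{lemma}

\begin{proof}
By \cite[\S8]{Mi}, $\kappa$ is the rank of $\tilde H_{c-2}(K)$, where $K$ is the link of $\{g=0\}$. The form $\ell$ gives $K$ the structure of an open book whose page $F'$ is a bouquet of $\mu'$ spheres of dimension $c-2$, see \cite{Ha}. Then $H_{c-2}(K,F')\simeq H_{c-3}(F',\partial F')\simeq H^{c-1}(F')=0$, whence $\kappa\le\mu'$.

A'Campo's theorem \cite{AC} says that $\trace h^k=(-1)^c$ for $0<k<m$. In particular $\trace h=(-1)^c$. Write $g$ as the sum of a nondegenerate quadratic form and of a germ $g_0$ of order $\ge3$ in the remaining variables. By the Thom--Sebastiani theorem, $h$ is the monodromy of $g_0$ up to sign. So $\trace h^2=\pm1$; this also holds if there are no remaining variables. Summing over the eigenvalues $\lambda$ of $h$, which are roots of unity, we get
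\[ 9\kappa\le\sum_\lambda|1+\lambda+\lambda^2|^2=3\mu+4\trace h+2\trace h^2\le3\mu+4(-1)^c+2 . \qedhere\]
\end{proof}

\section{The sheets of a generic projection}\label{s:sheets}

This section and the next one are devoted to the following result.

\begin{theorem}\label{t:main}
Let $V\subset\bP^{n+1}$ be a reduced hypersurface of degree $d$ with $s=\dim\Sing V\ge1$ and $c=n+1-s\ge3$. Then
\[ b_\tr(V)\ \le\ \sum_{i=1}^\rho(\mu_i+\mu_i')\Big(\frac{m_i\deg\Sigma_i}{d^{\,c}}\Big)^{\frac1{c-1}}\ \le\ \Big(\sum_{i=1}^\rho m_i^{\frac1{c-2}}(\mu_i+\mu_i')\Big)^{\frac{c-2}{c-1}} . \]
\end{theorem}

\subsection{Notations}\label{ss:notations}
Let $Y$ be a smooth projective variety and $Z$ an algebraic cycle of dimension $w$ on $Y$. For $\alpha\in T(Y)$ we put
\[ \|\alpha\|_Z^2:=(-1)^{w(w-1)/2}\int_Z C\alpha\cup\bar\alpha , \]
where $C$ is the Weil operator. This is a Hermitian form in $\alpha$, and it depends linearly on the homology class of $Z$.

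If $Z$ is irreducible, the pull-back of $\alpha$ to a resolution of $Z$ is primitive by Lemma \ref{l:T}. By the Hodge--Riemann relations, $\|\alpha\|^2_Z\ge0$, with equality only if this pull-back is zero. Thus \emph{every effective cycle gives a semi-positive form on $T(Y)$.}

If $\dim Y=n$ and $Y$ maps to a projective space, then a divisor $D$ on $Y$ gives a cycle class $D\cdot\xi^s$ of dimension $w$. We abbreviate $\|\alpha\|^2_{D\cdot\xi^s}$ to $\|\alpha\|_D^2$. On $T=T(\tV)$ we define
\[ Q(\alpha):=\|\alpha\|^2_\xi,\qquad q_i(\alpha):=\|\alpha\|^2_{E_i}. \]
The form $Q$ is positive definite by \eqref{eq:lef} and Lemma \ref{l:T}(c). Finally, we set
\[ \delta_i:=\deg\Sigma_i,\qquad \eta_i:=(m_i\delta_i/d)^{1/(c-1)} . \]

\subsection{The forms $q_i$}
We use the dimension count which is familiar from estimates of Seshadri constants.

\begin{lemma}\label{l:count}
$q_i\le\eta_i\,Q$.
\end{lemma}

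\begin{proof}
Let $L\subset\bP^{n+1}$ be a general linear space of dimension $c$. Then $V_L:=V\cap L$ is irreducible of dimension $c-1$ and degree $d$, and $\pi^{-1}(V_L)$ is a resolution of it. The ideal of $\Sigma_i$ restricts on $V_L$ to the ideal $\mathcal I$ of $\delta_i$ reduced points, at which $V_L$ has multiplicity $m_i$. For $a,k\to\infty$ we have
\[ h^0(V_L,\mathcal O(a))\sim\frac{d\,a^{c-1}}{(c-1)!},\qquad \operatorname{length}(\mathcal O_{V_L}/\mathcal I^k)\sim\frac{\delta_im_i\,k^{c-1}}{(c-1)!}. \]
Fix a rational number $\eta>\eta_i$. For $k$ large and divisible and $a=\eta k$, the sheaf $\mathcal I^k(a)$ has a nonzero section. Pulling it back to $\pi^{-1}(V_L)$, we see that $(a\xi-kE_i)\cdot\xi^s$ is the class of an effective cycle. Hence $\eta Q-q_i\ge0$, and we let $\eta$ tend to $\eta_i$.
\end{proof}

\subsection{The projection}\label{ss:proj}
For each $i$ consider the quadruples $(o,p,L',L)$, where $o\notin V$, $p\in\Sigma_i$, and $L'\subset L$ are linear spaces of dimensions $c-1$ and $c$ which contain $o$ and $p$. They form an irreducible variety. The following conditions hold on a dense open subset of it:
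\begin{enumerate}
\item[(G1)] $p$ is a smooth point of $\Sing V$, and $L$ is transversal to $\Sigma_i$ at $p$;
\item[(G2)] $V\cap L$ and $V\cap L'$ have Milnor numbers $\mu_i$ and $\mu_i'$ at $p$;
\item[(G3)] the line $\overline{op}$ meets $V$ at $p$ with multiplicity $m_i$.
\end{enumerate}
We fix a general point $o$. Then, for every $i$, a general triple $(p,L',L)$ with $o\in L'$ satisfies (G1)--(G3).

Choose coordinates $(x_0:\dots:x_n:z)$ with $o=(0:\dots:0:1)$ and $f$ monic in $z$. The projection from $o$ is a finite map $V\to\bP^n$ of degree $d$. Let $W\to\bP^n$ be a smooth projective model of the Galois closure of $\bC(V)/\bC(\bP^n)$. The roots of $f$ define $d$ dominant rational maps over $\bP^n$,
\[ \sigma_1,\dots,\sigma_d:W\to\tV , \]
all of the same degree $N$. After blowing up $W$ we may assume that they are morphisms, and that $\bigcup_j(\pi\sigma_j)^{-1}(\Sing V)$ is a divisor with smooth components.

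The sections $z_j:=(\pi\sigma_j)^*z$ of $\mathcal O_W(1)$ are pairwise distinct, and
\begin{equation}\label{eq:split}
 f(x,z)=\prod_{j=1}^d(z-z_j),\qquad \pi\sigma_j=(x:z_j).
\end{equation}
For $\alpha\in T$ we put $\alpha_j:=\sigma_j^*\alpha\in T(W)$. For a prime divisor $B\subset W$ we write
\[ v_{jk}(B):=\operatorname{ord}_B(z_j-z_k),\qquad J_i(B):=\{j\mid\pi\sigma_j(B)=\Sigma_i\}, \]
with $v_{jj}(B)=\infty$. The set $J_i(B)$ is nonempty for only finitely many $B$, and these $B$ are smooth.

\subsection{Splitting the polarization}
We define a semi-positive Hermitian form on $T$ by
\begin{equation}\label{eq:Qi}
 Q_i(\alpha):=\frac1{dN}\sum_B\ \sum_{\substack{j,k\in J_i(B)\\ j<k}}v_{jk}(B)\,\|\alpha_j-\alpha_k\|_B^2 .
\end{equation}
The model for the next statement is the proof of B\'ezout's theorem for plane curves by means of the resultant.

\begin{proposition}\label{p:bezout}
$d\,Q=Q_1+\dots+Q_\rho$.
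\end{proposition}

\begin{proof}
If $\omega$ is a holomorphic $w$-form on $\tV$, then $\sum_j\sigma_j^*\omega$ is the pull-back of the trace of $\omega$ under $\tV\to\bP^n$. This trace is a holomorphic form on $\bP^n$, see \cite{Gr}, and so it is zero. By Lemma \ref{l:T}(b) we get $\sum_j\alpha_j=0$ for every $\alpha\in T$. Therefore
\[ \sum_{j<k}\|\alpha_j-\alpha_k\|_\xi^2=d\sum_j\|\alpha_j\|_\xi^2=d^2N\,Q(\alpha). \]
In the term indexed by $(j,k)$ we represent $\xi$ by the divisor of $z_j-z_k$. This gives
\[ d^2N\,Q(\alpha)=\sum_B\sum_{j<k}v_{jk}(B)\,\|\alpha_j-\alpha_k\|_B^2 . \]
Suppose that $v_{jk}(B)>0$. Then $\pi\sigma_j$ and $\pi\sigma_k$ agree on $B$; let $S\subset V$ be the image of $B$. If $S\not\subset\Sing V$, then $\sigma_j$ and $\sigma_k$ agree on $B$ as well, and the term is zero. If $\dim S<s$, then $B\cdot\xi^s=0$ and the term is zero again. In the remaining case $S=\Sigma_i$ for a unique $i$, and $j,k\in J_i(B)$.
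\end{proof}

\section{Eigenvalues and polar quotients. Proof of Theorem \ref{t:main}}\label{s:proof}

We fix $i$ until \S\ref{ss:end}. For $j\in J_i(B)$, let $e_j(B)\ge1$ be the multiplicity of $B$ in $\sigma_j^*E_i$. Any other component $B'$ of $\sigma_j^*E_i$ has $B'\cdot\xi^s=0$. The projection formula thus gives
\begin{equation}\label{eq:qi}
 q_i(\alpha)=\frac1{dN}\sum_B\sum_{j\in J_i(B)}e_j(B)\,\|\alpha_j\|_B^2 .
\end{equation}
We shall compare \eqref{eq:Qi} with \eqref{eq:qi} one divisor $B$ at a time. We omit $B$ from $v_{jk}$ and $e_j$ when it is understood.

\subsection{Reduction to one transversal slice}\label{ss:slice}
Take a general triple $(p,L',L)$ as in \S\ref{ss:proj}. The space $L$ projects to a general linear subspace of $\bP^n$ of codimension $s$. Its preimage $W_L\subset W$ is smooth. It is transversal to the components of the divisors $\sigma_j^*E_i$, and it meets their pairwise intersections in dimension less than $w$.

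Let $j\in J_i(B)$. The cycle $B\cap W_L$ represents $B\cdot\xi^s$. It is the sum of the fibres of $\pi\sigma_j:B\to\Sigma_i$ over the points of $\Sigma_i\cap L$, and these points lie in the open set over which this map is smooth. Since $B$ is irreducible, the Stein factorization shows that the connected components of the fibres over this open set are all homologous in $B$. We choose one component $\Gamma=\Gamma(B,j)$ of the fibre over $p$. Then
\begin{equation}\label{eq:gamma}
 \|\cdot\|_B^2\ \text{ is a positive multiple of }\ \|\cdot\|_\Gamma^2 .
\end{equation}
So the single point $p$ controls the whole of $\Sigma_i$, whatever its degree.

Choose affine coordinates $(x_1,\dots,x_{c-1},z)$ on $L$, centred at $p$, in which the projection from $o$ forgets $z$. Then $L'=\{\ell=0\}$ for a general linear form $\ell$ in $x$. Let $g(x,z)$ be the equation of $V\cap L$ which is monic in $z$. Near $\Gamma\subset W_L$ the roots $z_l$ become holomorphic functions, and \eqref{eq:split} reads $g=\prod_l(z-z_l)$ and $\pi\sigma_l=(x,z_l)$. We claim that
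\begin{equation}\label{eq:ordl}
 \operatorname{ord}_\Gamma\ell=e_j .
\end{equation}
Indeed, by (G1) and transversality, the ideal $(x_1,\dots,x_{c-1},z_j)$ has order $e_j$ along $\Gamma$. By (G3) we have $|z|=O(|x|)$ on the germ $(V\cap L,p)$, so $(x_1,\dots,x_{c-1})$ has the same order. Since there are finitely many $\Gamma$, the claim holds for general $\ell$.

We now apply \S\ref{ss:polar} to $g$ and $\ell$, which is allowed by (G2). Let $\theta_1,\dots,\theta_{\mu_i'}$ be the polar quotients, and fix $\theta>0$ different from all of them. For $t\ne0$ the set $F_t$ lies in $V_\reg\subset\tV$. Define
\[ T_{\theta,t}:=\{\alpha\in T\mid \alpha|_{F_t}\text{ extends to a class in }H^w(\Omega_t;\bC)\}. \]
For small $t$ this subspace has codimension at most $\mu'(\theta)$ in $T$, by Lemma \ref{l:omega}.

\subsection{Nearby sheets carry the same class}
For distinct $j,k\in J_i(B)$ we put
\[ \nu_{jk}:=\sum_{l=1}^d\min(v_{jk},v_{jl}). \]

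\begin{lemma}\label{l:close}
For all small enough $t\ne0$ the following holds. If $\alpha\in T_{\theta,t}$, and if $j\neq k$ in $J_i(B)$ satisfy $\nu_{jk}>\theta e_j$, then $\|\alpha_j-\alpha_k\|_B^2=0$.
\end{lemma}

\begin{proof}
There are finitely many triples $(B,j,k)$, so we may fix one. As $\nu_{jk}>0$ we have $v_{jk}>0$. Hence both $\pi\sigma_j$ and $\pi\sigma_k$ map $\Gamma=\Gamma(B,j)$ to $p$.

Let $\Gamma^\circ\subset\Gamma$ be the complement of the other components of the divisor of $\ell$ on $W_L$. Let $K\subset\Gamma^\circ$ be a compact submanifold with boundary whose inclusion is a homotopy equivalence. Let $\mathcal N\to K$ be the part over $K$ of a thin tubular neighbourhood of $\Gamma$ in $W_L$. By \eqref{eq:ordl}, near any point of $K$ we have $\ell=y^{e_j}$ for some local equation $y$ of $\Gamma$. So for small $t\ne0$ the set
\[ K_t:=\mathcal N\cap\{\ell=t\} \]
is an unramified covering of $K$ of degree $e_j$. In particular $H^w(\mathcal N;\bC)\to H^w(K_t;\bC)$ is injective.

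The maps $\pi\sigma_j$ and $\pi\sigma_k$ send $K_t$ to $F_t$. We join them by the homotopy
\[ \phi_\tau:=\big(x,\ z_j+\tau(z_k-z_j)\big),\qquad 0\le\tau\le1 . \]
It takes values in $\{\ell=t\}$ because $\ell$ depends only on $x$. For small $t$ it takes values in $\bB$. Moreover
\[ g\circ\phi_\tau=\prod_{l=1}^d\big((z_j-z_l)+\tau(z_k-z_j)\big), \]
and the $l$th factor vanishes along $\Gamma$ to order at least $\min(v_{jl},v_{jk})$. Thus $|g\circ\phi_\tau|=O(|t|^{\nu_{jk}/e_j})$ on $K_t$, uniformly in $\tau$. Since $\nu_{jk}/e_j>\theta$, the homotopy stays in $\Omega_t$ for small $t$. This choice of $t$ does not depend on $\alpha$.

If $\alpha|_{F_t}$ extends to $\Omega_t$, it follows that $\alpha_j-\alpha_k$ vanishes on $K_t$. It then vanishes on $\mathcal N$, hence on $K$ and on $\Gamma^\circ$. Its restriction to $\Gamma$ belongs to $T(\Gamma)$, so it is zero by Lemma \ref{l:T}(c). We conclude by \eqref{eq:gamma}.
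\end{proof}

\begin{proposition}\label{p:compare}
For all small enough $t\neq0$ one has $Q_i\le\theta\,q_i$ on $T_{\theta,t}$.
\end{proposition}

\begin{proof}
Fix $\alpha\in T_{\theta,t}$ and $B$. Write $J=J_i(B)$ and $\|\cdot\|=\|\cdot\|_B$. For each integer $u\ge1$, the condition $v_{jk}\ge u$ is an equivalence relation on $J$. Call its classes the \emph{clusters of depth $u$}, and let $A_j(u)$ be the one containing $j$. Then
\begin{equation}\label{eq:clusters}
 \sum_{j<k\text{ in }J}v_{jk}\|\alpha_j-\alpha_k\|^2=\sum_{u\ge1}\ \sum_{A\text{ of depth }u}\ \sum_{j<k\text{ in }A}\|\alpha_j-\alpha_k\|^2 .
\end{equation}
Call a cluster $A$ \emph{active} if the innermost sum is nonzero. This sum equals $|A|\sum_{j\in A}\|\alpha_j\|^2-\|\sum_{j\in A}\alpha_j\|^2$, so it is at most $|A|\sum_{j\in A}\|\alpha_j\|^2$.

Let $u_j$ be the largest value of $v_{jk}$ over those $k\in J$ for which $\|\alpha_j-\alpha_k\|\neq0$, and let $u_j=0$ if there is no such $k$. By the triangle inequality, $A_j(u)$ is active exactly when $u\le u_j$. Hence \eqref{eq:clusters} is at most
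\[ \sum_{j\in J}\|\alpha_j\|^2\sum_{u=1}^{u_j}|A_j(u)|=\sum_{j\in J}\|\alpha_j\|^2\sum_{l\in J}\min(u_j,v_{jl}). \]
If $u_j>0$, choose $k$ with $v_{jk}=u_j$ and $\|\alpha_j-\alpha_k\|\ne0$. The coefficient of $\|\alpha_j\|^2$ is then at most $\nu_{jk}$, and $\nu_{jk}\le\theta e_j$ by Lemma \ref{l:close}. If $u_j=0$ the coefficient is zero. So \eqref{eq:clusters} is at most $\theta\sum_{j\in J}e_j\|\alpha_j\|^2$. Now sum over $B$ and use \eqref{eq:Qi} and \eqref{eq:qi}.
\end{proof}

\subsection{End of the proof}\label{ss:end}
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $Q_i$ with respect to the positive definite form $Q$, continued by zeros. By Proposition \ref{p:compare} and Lemma \ref{l:count}, we have $Q_i\le\theta\eta_iQ$ on a subspace of codimension at most $\mu'(\theta)$. The min-max principle gives
\[ \lambda_a\le\theta\eta_i\qquad\text{for all }a>\mu'(\theta). \]
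For $a\le\mu_i'$ we let $\theta$ decrease to $\theta_a$ and get $\lambda_a\le\theta_a\eta_i$. For $a>\mu_i'$ we let $\theta$ decrease to $0$ and get $\lambda_a=0$. By \eqref{eq:theta}, the trace of $Q_i$ with respect to $Q$ is therefore at most $\eta_i(\mu_i+\mu_i')$. Taking traces in Proposition \ref{p:bezout}, we obtain
\[ d\cdot\dim T\le\sum_i\eta_i(\mu_i+\mu_i'). \]
This is the first inequality of Theorem \ref{t:main}.

For the second one we use the Pl\"ucker formula of Teissier and Laumon \cite{La}. It says that the class of a hypersurface of degree $d$ in $\bP^c$ with isolated singularities, which is a nonnegative integer, equals $d(d-1)^{c-1}-\sum(\mu+\mu')$, where the sum runs over the singular points. For a general section $V\cap L$ this yields
\[ \sum_i\delta_i(\mu_i+\mu_i')\le d^{\,c}. \]
The $i$th term of the middle expression in Theorem \ref{t:main} equals
\[ \Big(m_i^{\frac1{c-2}}(\mu_i+\mu_i')\Big)^{\frac{c-2}{c-1}}\cdot\Big(\frac{\delta_i(\mu_i+\mu_i')}{d^{\,c}}\Big)^{\frac1{c-1}}, \]
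so H\"older's inequality finishes the proof. \qed

\section{Bounds for the top vanishing Betti number}\label{s:betti}

We first express Theorem \ref{t:main} in terms of $M=M(V)$.

\begin{corollary}\label{c:M}
If $c=3$, then
\[ b(V)^2\le\sum_im_i(\mu_i+\mu_i')\qquad\text{and}\qquad b(V)\le M^{2/3}+M^{1/3}. \]
For any $c\ge3$ one has $b_\tr(V)\le2M^{1-1/c}$. If moreover $M\ge2^{c(c-1)}$, then $b_\tr(V)\le M^{1-1/c}+M^{1-2/c}$.
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{t:main} for $c=3$. Put $\psi(y):=(y+1)^{\frac{c-1}{c-2}}/y$ for $y\ge1$. By \eqref{eq:mink},
\[ m_i^{\frac1{c-2}}(\mu_i+\mu_i')\le\mu_i\,\psi(\mu_i^{1/c}). \]
So $b_\tr(V)\le(M\psi_0)^{\frac{c-2}{c-1}}$, where $\psi_0$ is the maximum of $\psi$ on $[1,M^{1/c}]$. We have $y^{\frac1{c-2}}\le\psi(y)\le2^{\frac{c-1}{c-2}}y^{\frac1{c-2}}$, and the upper estimate gives $b_\tr(V)\le2M^{1-1/c}$.

The function $\psi$ decreases on $[1,c-2]$ and increases afterwards. Hence $\psi_0=\psi(M^{1/c})$ if $c=3$. By the lower estimate, the same holds if $M^{1/c}\ge2^{c-1}$. In both cases $(M\psi_0)^{\frac{c-2}{c-1}}=M^{1-1/c}+M^{1-2/c}$.
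\end{proof}

Next we bound the whole group in any codimension. Let $h_i$ be the Milnor monodromy of the transversal singularity along $\Sigma_i$, and let $\kappa_i:=\dim\ker(h_i-I)$. The principle that only the eigenvalue 1 contributes is well known for isolated singularities, see \cite[Ch.~6]{Di} and \cite[\S2]{JS}.

\begin{proposition}\label{p:additive}
For any $c\ge2$ one has
\[ b(V)\le\sum_i\kappa_i\le\sum_i\mu_i'\le\sum_i\mu_i^{1-1/c}. \]
Moreover $3b(V)\le M+2\rho$, and $3b(V)<M$ if $c$ is odd.
\end{proposition}

\begin{proof}
We use rational coefficients. The dual of $\vH_{n+s+1}(V)$ is $\mathbb H^{n+s}(V;\varphi)$, where $\varphi$ is the vanishing cycle complex of $\bV_\Delta\to\Delta$. Let $U$ be the union of the $s$-dimensional strata of $\Sing V$, with the axis $\{f=f'=0\}$ removed. By \cite[\S3.1]{MPT}, the natural map $\mathbb H_c^{n+s}(U;\varphi)\to\mathbb H^{n+s}(V;\varphi)$ is onto, and its source is the sum over $i$ of the coinvariants of the vertical monodromy on the reduced cohomology of the transversal Milnor fibre.

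This map commutes with the monodromy of $\varphi$, which acts on the $i$th summand through $h_i$. On the target the monodromy is trivial, because by \eqref{eq:ses} the target embeds in $H^{n+s+1}(V)$. So the target is a quotient of $\bigoplus_i\coker(h_i-I)$, and $b(V)\le\sum_i\kappa_i$. The rest follows from Lemma \ref{l:kappa} and \eqref{eq:mink}.
\end{proof}

We can now describe the optimal form of \eqref{eq:old}. Fix $c\ge2$ and $s\ge1$. For an integer $M\ge1$, consider the reduced hypersurfaces $V\subset\bP^{c+s}$, of any degree, with $\dim\Sing V=s$ and $M(V)\le M$. Let $\beta(M)$ and $\beta_\tr(M)$ be the largest values of $b(V)$ and $b_\tr(V)$ among them.

\begin{theorem}\label{t:growth}
The following estimates hold, with implied constants depending only on $c$.
\begin{enumerate}
\item[(a)] If $c=2$, then $\beta(M)=\lfloor(\sqrt{8M+1}-1)/2\rfloor$.
\item[(b)] If $c=3$, then $\beta(M)=M^{2/3}+O(M^{1/3})$.
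\item[(c)] If $c\ge4$ is even, then $M-1\le\beta(M)\le M$.
\item[(d)] If $c\ge7$ is odd, then $(1-2^{5-c})M/3-O(1)\le\beta(M)<M/3$.
\item[(e)] For every $c\ge3$, $\beta_\tr(M)=M^{1-1/c}+O(M^{1-2/c})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:reg}, $V$ has $b(V)+1$ irreducible components. Any two of them contain a common $\Sigma_i$, and at most $m_i$ of them contain a given $\Sigma_i$. Hence
\[ \binom{b(V)+1}2\le\sum_i\binom{m_i}2\le\sum_i(m_i-1)^2\le M(V). \]
Equality holds for arrangements of hyperplanes in general position.

(b) and (e). The upper bounds are Corollary \ref{c:M}. For the lower bounds take Example \ref{ex:cone} with $d-1=\lfloor M^{1/c}\rfloor$.

(c) and (d). The upper bounds are \eqref{eq:old} and Proposition \ref{p:additive}. By taking cones, it is enough to prove the lower bounds for $s=1$. We use Proposition \ref{p:examples} below. For even $c$ take $m=2$ and $k=M-1$; if $M\le2$, the quadric cone of Example \ref{ex:cone} suffices. For odd $c$ take $m=3$ and $k=\lfloor M/2^{c-4}\rfloor-1$, which gives $b(V)\ge k(2^{c-4}-2)/3$.
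\end{proof}

\section{Examples with linear growth}\label{s:examples}

In this section $s=1$, so that $c=n$. The simplest instance of the construction is a general fourfold of high degree in $\bP^5$ which contains $k$ linear 3-spaces from one ruling of a quadric of rank 4. These spaces meet only along the vertex of the quadric. So all $\binom k2$ pairs together add just one curve to the singular locus, in contrast with the proof of Theorem \ref{t:growth}(a).

\begin{proposition}\label{p:examples}
Let $n=4$ or $n\ge6$, let $r:=n-4$, and let $k,m\ge2$. There is a hypersurface $V\subset\bP^{n+1}$ whose singular locus consists of $k+1$ irreducible curves, each with transversal Milnor number $(m-1)^r$, and such that
\[ b(V)\ge k\kappa,\qquad\text{where }\ \kappa:=\frac{(m-1)^r+(-1)^r(m-1)}m . \]
\end{proposition}

\subsection{The construction}
Let $y_1,\dots,y_4$ be four of the homogeneous coordinates, and let
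\[ Y_j:=\{y_1=jy_2,\ y_3=jy_4\},\qquad j=1,\dots,k . \]
These linear spaces lie on the quadric $y_1y_4=y_2y_3$. Any two of them meet transversally along $\Lambda:=\{y=0\}$, which has dimension $r+1$.

Choose $d=ma>k$ and general forms $x_1,\dots,x_r$ of degree $a$. Put $G(x):=x_1^m+\dots+x_r^m$. If $r=0$, then $G=0$ and $\{x=0\}$ is the whole space. By the theorems of Bertini and Kleiman, $S_j:=Y_j\cap\{x=0\}$ is a smooth irreducible threefold, $\Sigma_0:=\Lambda\cap\{x=0\}$ is a smooth irreducible curve, and the hypersurface $G(x)=0$ of $Y_j$ is nonsingular outside $S_j$. We define
\[ V:=\{G(x)+\Phi=0\}, \]
where $\Phi$ is a general form of degree $d$ vanishing on $Y_1\cup\dots\cup Y_k$.

\subsection{The singular locus}
By Bertini's theorem, $V$ is smooth outside $\bigcup_jY_j$. The equation of $V$ restricts to $G(x)$ on $Y_j$, so $\Sing V\subset\bigcup_jS_j$.

The form $\Phi$ vanishes to order two along $\Lambda$, hence $\Lambda\cap\Sing V=\Sigma_0$. At a general point of $\Sigma_0$ the Hessian of $\Phi$ in the variables $y$ is nondegenerate, since this is so for a general multiple of $y_1y_4-y_2y_3$. By the Morse lemma with parameters, the transversal type along $\Sigma_0$ is $G(x)$ plus a nondegenerate quadratic form in four more variables.

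Now fix $j$. Let $\ell_1,\ell_2$ be the linear equations of $Y_j$, and write $\Phi=\ell_1A_1+\ell_2A_2$. The singular points of $V$ on $S_j$ are given by $A_1=A_2=0$. We may add to $A_1$ and to $A_2$, independently, any forms of degree $d-1$ which vanish on $\bigcup_{l\ne j}Y_l$. Since $d-1\ge k$, these forms define an embedding of $S_j\m\Lambda$. So, by Bertini's theorem, for general $\Phi$ the equations $A_1=A_2=0$ cut out transversally an irreducible curve in $S_j\m\Lambda$. Let $\Sigma_j$ be its closure. Then $\Sing V=\Sigma_0\cup\dots\cup\Sigma_k$.

At a point $p_j\in\Sigma_j\m\Lambda$, the dehomogenized forms $x_1,\dots,x_r,\ell_1,\ell_2,A_1,A_2$ are part of a coordinate system. The germs of $V$ and of $V_j:=V\cap Y_j$ at $p_j$ are thus those of the cones
\[ C:=\{G(x)+\ell_1A_1+\ell_2A_2=0\}\subset\bC^{n+1},\qquad C':=C\cap\{\ell_1=\ell_2=0\}. \]
In particular all transversal Milnor numbers are equal to $(m-1)^r$.

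\subsection{The homology classes}
We use rational coefficients. The local homology of a cone at its vertex is its Borel--Moore homology. We claim that the composition
\begin{equation}\label{eq:localclass}
 H_{n+2}(V_j)\to H^{BM}_{n+2}(C')\to H^{BM}_{n+2}(C)=H_{n+2}(V,V\m\{p_j\})
\end{equation}
has rank at least $\kappa$.

If $r=0$, then $V_j=\bP^3$ and $C'=\bC^3$, so the first map has rank $1=\kappa$. Let $r\ge2$, and let $X\subset\bP^{r-1}$ be the Fermat hypersurface $G=0$. Removing the threefold $\{x=0\}$ and applying Poincar\'e duality turns the first map into
\[ H^{r-2}(V_j\m S_j)\to H^{r-2}(C'\m\{x=0\}). \]
Both spaces map to $X$ by $x$, compatibly, and the second one is the product of $\bC^3$ with the punctured affine cone over $X$. So the rank is at least that of the pull-back of $H^{r-2}(X)$ to this punctured cone. By the Gysin sequence the latter rank is $\kappa$ if $r\ge3$. It is $m=\kappa+1$ if $r=2$.

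The complement $C\m C'$ is an affine bundle over $\bC^2\m\{0\}$. So the kernel of the second map in \eqref{eq:localclass} is a quotient of
\[ H^{BM}_{n+3}(C\m C')\simeq H^{n-3}(S^3). \]
This group is zero unless $r=2$, in which case it has rank one. The claim follows.

Since $p_j\notin V_l$ for $l\ne j$, the map
\[ H_{n+2}(V)\to\bigoplus_{j=1}^kH_{n+2}(V,V\m\{p_j\}) \]
has rank at least $k\kappa$. It vanishes on $\xi^{w/2}\cap[V]$, because a general linear section avoids the points $p_j$. By \eqref{eq:ses} we get $b(V)\ge k\kappa$. This proves Proposition \ref{p:examples}. \qed

\subsection{The case $c=5$}
For $r=1$ the number $\kappa$ is zero, so the construction gives nothing in codimension 5. Example \ref{ex:cone} and Proposition \ref{p:additive} yield
\[ M^{4/5}-O(M^{3/5})\le\beta(M)<M/3 , \]
and we have not determined the true order. By Theorem \ref{t:growth}(e), growth faster than $M^{4/5}$ could only come from Hodge substructures of type $\{(2,1),(1,2)\}$.

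\end{document}
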